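\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title[Nonuniqueness for porous medium flow]{Sharp nonuniqueness for forced porous medium flow with a fractional potential pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniqueness for the porous medium equation with nonlocal pressure
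\[
 D_t^{\alpha}u-\dv(u\nabla(-\Delta)^{-\sigma}u)=f,\qquad 0<\sigma<1,\quad 0<\alpha\le1,
\]
where $D_t^\alpha$ is the Caputo derivative, or the usual one if $\alpha=1$. Our main result is that uniqueness fails for every $\sigma$ and $\alpha$ in every dimension $n\ge2$. Given $\beta<2-2\sigma$, we construct a right hand side, of unrestricted sign, which produces two positive classical solutions from zero initial data. The solutions and the right hand side decay exponentially, and are $C^1$ in time with values in $C^\beta$ up to the initial time. The dimension and the exponent are both optimal: uniqueness holds if $n=1$, and it holds if one solution is $C^\beta$ with $\beta>2-2\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about uniqueness for a porous medium equation in which the pressure is a potential of the density. A density $u\geq 0$ that moves with the Darcy velocity $-\nabla p$ satisfies
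\[
 \partial_tu-\dv(u\nabla p)=f,
\]
where $f$ is the rate at which fluid is injected or extracted. Caffarelli and V\'azquez \cite{cv11} took $p=(-\Delta)^{-\sigma}u$ in order to describe long-range interactions. For $f=0$ they constructed bounded weak solutions, and H\"older regularity was obtained in \cite{csv13}. Allen, Caffarelli and Vasseur \cite{acv17} included both memory and a right hand side. With the Caputo derivative their equation reads
\begin{equation}\label{e:e}
 D_t^{\alpha}u-\dv\left(u\nabla(-\Delta)^{-\sigma}u\right)=f\quad\text{in }(0,T)\times\R^n.
\end{equation}
They proved existence and H\"older continuity for $\sigma<1/2$, and they raised the question of uniqueness. We consider $0<\sigma<1$ and $0<\alpha\le1$, with $D_t^1=\partial_t$.

For $\alpha=1$, uniqueness is known at both ends of the range of $\sigma$. When $\sigma=0$ the equation is an $L^1$ contraction, whatever the right hand side. When $\sigma=1$ and $f=0$, bounded solutions are unique \cite{sv14}. For $0<\sigma<1$ and $f=0$, the one-dimensional equation can be integrated to one with a comparison principle \cite{bkm10}; see \cite{pw26} for this reduction when $\alpha<1$. In higher dimensions there is uniqueness for regular solutions \cite{zxc14,cj21}, and weak-strong uniqueness when the velocity is Lipschitz \cite{d16}. Recently uniqueness was proved in the class $B^{2-2\sigma}_{\infty,\infty}$ \cite{jqwz26}. These results ask for $2-2\sigma$ derivatives, which is more than the De Giorgi theory provides. We show that for \eqref{e:e} this amount of regularity is really needed.

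Our general strategy comes from fluid mechanics. An unstable self-similar solution can cause nonuniqueness \cite{js15}, and with a force this was carried out by Vishik \cite{v18} for the Euler equations and by Albritton, Bru\'e and Colombo \cite{abc22} for Navier--Stokes. For quadratic equations a trick of Golovkin \cite{g64}, revived in \cite{dm24}, reduces the matter to a linear problem. Sharp results for the SQG equation are in \cite{cfms25}. For the Keller--Segel system, where the interaction is attractive, see \cite{lp26}.

\subsection{Where the instability comes from}
The fluid examples start from an unstable vortex. Here there is no classical instability to start from. The interaction is repulsive, the energy is convex, and the linearization at a constant is a fractional heat equation. Finding an unstable density is the main work of this paper.

It helps to think of the background density as a conductivity and of the perturbation as an electric charge. Suppose the background flow contracts rapidly onto a line and expands slowly along it, away from a stagnation point. We place two thin layers of fluid next to the plane that flows into this point, one on each side, at different distances from the line. A charge on the line drives a current through each layer. The current separates new charges, and the flow deposits them on the line. The response is described by a $2\times2$ matrix whose determinant changes sign if the two distances are exchanged. Hence one of the two arrangements has positive feedback. This cross coupling resembles Kelvin's water dropper \cite{t67}.

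The contracting flow must itself be produced by fluid, and this fluid conducts as well. We make its conduction negligible by spreading a very small density over very many scales, each of which contributes equally to the strain. The same logarithmic accumulation is behind the example of Bahouri and Chemin \cite{bc94} for the Euler equations.

\subsection{Overview of the main results}
For $1<\beta<2$ we write $C^\beta$ for $C^{1,\beta-1}$.

\begin{theorem}\label{t:main}
Let $n\ge2$, $0<\sigma<1$, $0<\alpha\le1$ and $0<\beta<2-2\sigma$. There exist
\[
 u_+,\ u_-,\ f\in C^1([0,1];C^\beta(\R^n)),
\]
all vanishing at $t=0$ and bounded in absolute value by $Ae^{-|x|}$, with the following properties. For $t>0$ the functions $u_\pm$ are positive, are $C^2$ in $x$, and satisfy \eqref{e:e} at every point. They do not agree on any time interval $(0,\tau)$.
\end{theorem}

If $\sigma<1/2$, which is the range of \cite{acv17}, we may take $\beta>1$. Both solutions and the right hand side are then $C^1$ in space and time up to $t=0$. The next theorem shows that neither $n\ge2$ nor $\beta<2-2\sigma$ can be relaxed, apart from the endpoint $\beta=2-2\sigma$. Weak solutions are defined in Section \ref{s:caputo}. The functions $u_\pm$ are weak solutions.

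\begin{theorem}\label{t:unique}
Let $0<\sigma<1$ and $0<\alpha\le1$. Two weak solutions $u_1,u_2$ of \eqref{e:e} with the same initial data and right hand side coincide if
\begin{enumerate}
\item[(a)] $n=1$, or
\item[(b)] $n\ge2$ and $u_1\in L^\infty(0,T;C^\beta(\R^n))$ for some $\beta>2-2\sigma$.
\end{enumerate}
\end{theorem}

Theorem \ref{t:unique} adapts known arguments to the Caputo derivative. The new result is Theorem \ref{t:main}.

\begin{remark}
The pressures of $u_\pm$ satisfy $\|D^2p(t)\|_{L^\infty}\le Ct^{-\alpha}$. For $\alpha=1$ the velocity therefore misses the class $L^1_tW^{1,\infty}_x$ only by a logarithm.
\end{remark}

\subsection{Future directions}
Our construction extracts fluid as well as injecting it. Right hand sides of both signs are admitted in the weak formulation and the regularity theory of \cite{acv17}, but the existence theorem there assumes $f\ge0$. Theorem \ref{t:main} does not decide uniqueness for $f\ge0$, nor for $f=0$. We also do not know which solutions are selected by vanishing viscosity.

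\subsection{Outline}
Section \ref{s:caputo} contains what we need about the Caputo derivative. In Section \ref{s:lemmas} we state the linear instability, Proposition \ref{p:mode}, and four lemmas on which it rests. In Section \ref{s:line} we find the instability in a model on the line, and in Section \ref{s:far} we build the contracting flow. Section \ref{s:mode} carries the instability over to $\R^n$. Theorems \ref{t:main} and \ref{t:unique} are proved in Sections \ref{s:main} and \ref{s:unique}. Two linear estimates are left to the appendix.

\subsection{Notation}
Except in Section \ref{s:unique} we assume $n\ge2$. Perturbations may be complex valued.
\begin{itemize}
\item $\g=2-2\sigma$ is the order of the diffusion.
\item $\K=(-\Delta)^{-\sigma}$, and $K$ is its kernel. For a constant $c_0>0$,
\[
 \nabla K(z)=-\frac{c_0z}{|z|^{n+\g}},\qquad D^2K(z)=\frac{c_0}{|z|^{n+\g}}\Big((n+\g)\frac{z\otimes z}{|z|^2}-I\Big).
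\]
\item $\LL_Uw=\dv(w\nabla\K U+U\nabla\K w)$ is the linearization at $U$.
\item $x=(x_1,x')\in\R\times\R^{n-1}$. The \emph{axis} is $\{x'=0\}$, and $r$ is the coordinate on it.
\item $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\varrho(x)=e^{-2\langle x\rangle}$.
\item $m=n+10$, and $H^m$ has the norm $\|(1-\Delta)^{m/2}w\|_{L^2}$.
\item $\kappa$ and $b$ are similarity exponents, fixed so that
\begin{equation}\label{e:exponents}
 b\g=\kappa+\alpha,\qquad \kappa-b\beta\ge4.
\end{equation}
Since $\beta<\g$, any large $\kappa$ will do.
\end{itemize}

\section{Caputo Derivative}\label{s:caputo}

Let $I^\alpha G(t)=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}G(s)\,ds$ and $I^0G=G$, so that $D_t^\alpha u=I^{1-\alpha}\partial_tu$. A \emph{weak solution} of \eqref{e:e} with data $u_0\in L^1$ and $f\in L^1((0,T)\times\R^n)$ is a function
\[
 0\le u\in L^\infty(0,T;L^1\cap L^\infty)\cap L^2(0,T;H^{1-\sigma})
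\]
such that $u=u_0+I^\alpha(\dv(u\nabla\K u)+f)$ in the sense of distributions. Here $\nabla\K$ is the Fourier multiplier $i\xi|\xi|^{-2\sigma}$. Splitting into high and low frequencies gives $\nabla\K u\in L^2(0,T;L^2+L^\infty)$, so the flux is in $L^2((0,T)\times\R^n)$.

If $G$ is square integrable with values in a real Hilbert space and $y=I^\alpha G$, then
\begin{equation}\label{e:coercive}
 \int_0^t\langle G,y\rangle\ge c_\alpha t^{-\alpha}\int_0^t\|y\|^2\quad(\alpha<1),\qquad \int_0^t\langle G,y\rangle=\tfrac12\|y(t)\|^2\quad(\alpha=1).
\end{equation}
For smooth $G$ vanishing near $0$, the inequality follows from the integration by parts formula \cite[Proposition 2.1]{acv17}. The general case follows by density.

We next compute the derivative of a self-similar function. For $\alpha<1$,
\[
 D_t^\alpha u(t)=t^{-\alpha}\int_{[0,1)}[u(t)-u(\theta t)]\,d\pi(\theta),\qquad \pi=\frac{\delta_0+\alpha(1-\theta)^{-1-\alpha}d\theta}{\Gamma(1-\alpha)}.
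\]
For $0<\nu<1$ let $\pi_\nu$ be the restriction of $\pi$ to $[0,1-\nu]$. If $\alpha=1$ let $\pi_\nu=\nu^{-1}\delta_{1-\nu}$. In both cases $\pi_\nu$ is finite and $\int(1-\theta)\,d\pi_\nu\le C$. For $\re\mu>0$ we put
\[
 \D_\mu^\nu W(y)=\int\left[W(y)-\theta^\mu W(\theta^{-b}y)\right]d\pi_\nu(\theta),\qquad \Phi_\nu(\mu)=\int(1-\theta^\mu)\,d\pi_\nu(\theta),
\]
where the terms containing $\theta^\mu$ are zero at $\theta=0$. If $W\in C^2_b$, then $\D^\nu_\mu W$ has a pointwise limit $\D_\mu W$ as $\nu\to0$. When also $|W|+|\nabla W|\le Ce^{-|y|}$ and $\re\mu>1$,
\begin{equation}\label{e:ss}
 D_t^\alpha\big[t^\mu W(x/t^b)\big]=t^{\mu-\alpha}(\D_\mu W)(x/t^b).
\end{equation}
Moreover $\Phi_\nu(\mu)\to\Phi(\mu):=\Gamma(\mu+1)/\Gamma(\mu+1-\alpha)$ locally uniformly.

The following lemma says that for fast growing modes the time derivative is close to a multiple of the identity.

\begin{lemma}\label{l:time}
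Let $\Omega$ be a closed disc with center $1/2$ contained in $\{|\lambda|\ge1/4,\ |\arg\lambda|\le\alpha\pi/4\}$. For $\lambda\in\Omega$ put
\[
 \mu=(N\lambda)^{1/\alpha},\qquad \A_\lambda=N^{-1}\D_\mu^\nu.
\]
For every large $N$ there is $\nu_N\le1/N$ such that the following hold for $\lambda\in\Omega$ and $\nu\le\nu_N$.
\begin{enumerate}
\item[(i)] $\re\mu\ge\kappa+bm$ and $\Phi_\nu(\re\mu-bm)\ge N/8$.
\item[(ii)] $\A_\lambda=cI-S_\lambda$, where $c$ is a constant and $S_\lambda$ is holomorphic in $\lambda$, with norm at most $c-1/8$ both on $L^1$ and on $H^m$.
\item[(iii)] For $\psi\in C_c^\infty(\R^n)$ the transpose satisfies $\|\A_\lambda^t\psi-\lambda\psi\|_{L^\infty}\to0$ as $N\to\infty$, uniformly in $\lambda$ and $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\re\mu\ge|\mu|/\sqrt2$, and $\Phi(z)/z^\alpha\to1$ as $|z|\to\infty$ in $|\arg z|\le\pi/4$. Thus $N^{-1}\Phi(\mu)\to\lambda$ uniformly, and $N^{-1}\Phi(\re\mu-bm)>1/6$ for large $N$. We choose $\nu_N$ so that $|\Phi_\nu-\Phi|\le1$ at all these points. This gives (i).

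The dilation $W\mapsto W(\theta^{-b}\cdot)$ has norm at most $\theta^{-bm}$ on $L^1$ and on $H^m$. With $c=N^{-1}\int d\pi_\nu$ we get $\|S_\lambda\|\le c-N^{-1}\Phi_\nu(\re\mu-bm)$, which gives (ii).

The transposed dilation is $\psi\mapsto\theta^{nb}\psi(\theta^b\cdot)$, and it differs from $\psi$ by at most $C_\psi(1-\theta)$. Hence $|\A_\lambda^t\psi-N^{-1}\Phi_\nu(\mu)\psi|\le C_\psi/N$, which gives (iii).
\end{proof}

\section{Nonuniqueness: Method and Lemmas}\label{s:lemmas}

Theorem \ref{t:main} will follow from the existence of a growing mode.

\begin{proposition}\label{p:mode}
There exist a smooth function $U>0$, equal to a multiple of $\varrho$ outside a compact set, numbers $N>0$ and $\mu\in\mathbb C$ with $\re\mu\ge\kappa$, and a nonzero $W\in H^m$ such that
\begin{equation}\label{e:mode}
 \D_\mu W=N\LL_UW,\qquad |W|\le CU.
\end{equation}
\end{proposition}

The profile $U$ will be the sum of a part $V$, which carries the instability, and a part which produces the contracting flow. When the contraction is infinitely fast the perturbation is a measure on the axis. We begin by describing the equation for its distribution function $Y(r)$. It will be derived in Section \ref{s:mode}.

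Let $V\in C_c^\infty(\{x'\ne0\})$ be nonnegative, and let $p_V(r)=\K V(r,0)$. This function is real analytic, and $p_V'$ vanishes at infinity. We call $V$ \emph{admissible} if $|p_V''|\le1/4$. The velocity on the axis is then
\begin{equation}\label{e:v}
 v(r)=(1+p_V''(0))\,r+p_V'(0)-p_V'(r).
\end{equation}
It satisfies $v(0)=0$, $v'(0)=1$ and $1/2\le v'\le3/2$. The function
\[
 \phi(r)=r\exp\int_0^r\Big(\frac1{v(s)}-\frac1s\Big)ds
\]
is an increasing diffeomorphism of $\R$ with $v\phi'=\phi$ and $\phi'(0)=1$. For $\re\lambda>0$ and $F\in C_b(\R)$ we define
\begin{equation}\label{e:R}
 R_\lambda F(r)=|\phi(r)|^{-\lambda}\int_0^r|\phi(s)|^\lambda F(s)\frac{ds}{v(s)}=\int_0^\infty e^{-\lambda t}F\big(\phi^{-1}(e^{-t}\phi(r))\big)\,dt.
\end{equation}
This is the only bounded solution of $\lambda Y+vY'=F$ on $\R\setminus\{0\}$, because the homogeneous solution $|\phi|^{-\lambda}$ is unbounded at $0$. On $C_b(\R)$ the operator $R_\lambda$ is holomorphic in $\lambda$ and has norm at most $1/\re\lambda$.

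Let $X=L^1(\R,(1+r^2)^{-1}dr)$. For $Y\in X$ we define the field and the current
\[
 E_Y(r,x')=\int_\R\partial_{11}K(r-s,x')Y(s)\,ds,\qquad \F Y(r)=\int_{\R^{n-1}}V(r,x')E_Y(r,x')\,dx'.
\]
Since $n+\g\ge2$, the function $E_Y$ and its derivatives are bounded by $C\|Y\|_X$ on compact subsets of $\{x'\neq0\}$. Thus $\F:X\to C_b(\R)$ is compact, and
\[
 \T(\lambda)=R_\lambda\F
\]
is a holomorphic family of compact operators on $X$. The first lemma says that $1/2$ can be made an isolated eigenvalue of the problem $\lambda Y+vY'=\F Y$.

\begin{lemma}\label{l:line}
There exist an admissible $V$ and $g_0\in C_c^\infty(\R)$ such that
\begin{enumerate}
\item[(i)] $I-\T(\lambda)$ is injective on $X$ for all $\lambda\ne1/2$ close to $1/2$;
\item[(ii)] $Y=\T(1/2)Y+R_{1/2}g_0$ has no solution in $X$.
\end{enumerate}
\end{lemma}

The next lemma measures how far the conduction term is from being dissipative in $L^1$. For a nonnegative Schwartz function $V$ we set
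\[
 J_V(x,y)=c_0|y-x|^{-n-\g}\big((y-x)\cdot\nabla V(y)-\g V(y)\big)_+ .
\]
Expanding $0\le V(y-(y-x)/\g)$ to second order about $y$ gives
\begin{equation}\label{e:taylor}
 J_V(x,y)\le C|y-x|^{2-n-\g}\sup\{|D^2V(z)|:|z-y|\le|y-x|/\g\}.
\end{equation}
Since $\g<2$, this singularity is integrable.

\begin{lemma}\label{l:kato}
Let $V\ge0$ be a Schwartz function. Let $\chi\equiv1$, or let $\chi\in C_c^\infty$ be radially nonincreasing and equal to $1$ near $0$. Let $w\in L^1\cap H^m$, and put $\varsigma=\bar w/|w|$, with $\varsigma=0$ where $w=0$. Then
\[
 \re\int\varsigma\,\dv\big(V\,(\chi\nabla K)*w\big)\le2\|w\|_{L^1}\sup_x\int\chi(y-x)J_V(x,y)\,dy,
\]
where the convolution is a principal value.
\end{lemma}

The third lemma produces a linear flow at almost no cost in Lemma \ref{l:kato}.

\begin{lemma}\label{l:far}
Let $z\in\R^n$, and let $H$ be a symmetric matrix such that $H+\g^{-1}(\tr H)I$ is positive definite. For $0<\eta<1$ there are smooth functions $U_\eta\ge\eta\varrho$, equal to $\eta\varrho$ outside a compact set, such that
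\[
 \sup_x\int J_{U_\eta}(x,y)\,dy\le C\eta,
\]
with $C$ independent of $\eta$. As $\eta\to0$ we have $U_\eta\to0$ in $C^1_{loc}$ and $\nabla\K U_\eta(x)\to H(x-z)$ locally uniformly.
\end{lemma}

The last lemma gives compactness for a fixed positive profile.

\begin{lemma}\label{l:garding}
Let $U>0$ be smooth and equal to a multiple of $\varrho$ outside a compact set. If $w_j\in H^{m+2}$ and $w_j\rightharpoonup0$ in $H^m$, then
\[
 \limsup_{j\to\infty}\,\re\langle\LL_Uw_j,w_j\rangle_{H^m}\le0.
\]
\end{lemma}

\section{Instability on the Line}\label{s:line}

\begin{proof}[Proof of Lemma \ref{l:line}]
\textbf{First Step: Breaking the symmetry.}
We fix a nonzero, nonnegative $V_0\in C_c^\infty(\{1<x_1<2,\ x'\ne0\})$. Let $v_0$, $\phi_0$ and $\T_0=\T(1/2)$ be the corresponding objects. After multiplying $V_0$ by a small constant we may assume $|p_{V_0}''|\le1/8$ and $\|\T_0\|\le1/2$. Define the following real elements of $X$:
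\[
 Z_\pm=|\phi_0|^{-1/2}\mathbf 1_{\{\pm r>0\}},\qquad Y_\pm=(I-\T_0)^{-1}Z_\pm .
\]
By \eqref{e:R}, a function in the range of $\T_0$ is continuous, vanishes for $r<1$, and tends to zero as $r\to\infty$. Thus $Y_\pm=Z_\pm$ for $r<1$, and $Y_\pm\in L^1+C_0$.

We claim that the two functions $x'\mapsto E_{Y_\pm}(0,x')$ are linearly independent. Suppose that $Y=k_+Y_++k_-Y_-$ satisfies $E_Y(0,x')=0$ for all $x'\ne0$, with $(k_+,k_-)\neq(0,0)$. Put
\[
 G(t)=\sqrt t\int_\R e^{-tr^2}Y(r)\,dr,\qquad\text{so that}\qquad \int_\R(e^{-tr^2})''\,Y(r)\,dr=-4t^{3/2}G'(t).
\]
Since $K(x)=c\int_0^\infty t^{n/2-\sigma-1}e^{-t|x|^2}dt$, Fubini's theorem gives
\[
 0=E_Y(0,x')=-4c\int_0^\infty t^{(n+1)/2-\sigma}G'(t)e^{-t|x'|^2}\,dt .
\]
The Laplace transform is injective, so $G$ is constant. Also $G(t)\to0$ as $t\to0$, because $Y\in L^1+C_0$. Hence $G\equiv0$. Using the injectivity once more, in the variable $r^2$, we find that $Y$ is odd. In particular
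\[
 k_+|\phi_0(r)|^{-1/2}=-k_-|\phi_0(-r)|^{-1/2}\qquad\text{for }0<r<1.
\]
Letting $r\to0$ shows that $k_+=-k_-\neq0$. So $\phi_0$ is odd on $(-1,1)$, and so is $v_0=\phi_0/\phi_0'$. By analyticity $v_0$ is odd on $\R$. However, \eqref{e:v} gives
\[
 \lim_{r\to\infty}\big(v_0(r)+v_0(-r)\big)=2p_{V_0}'(0)=2c_0\int\frac{y_1V_0(y)}{|y|^{n+\g}}\,dy>0.
\]
This contradiction proves the claim.

By the claim there are two points $x'_+,x'_-\neq 0$ for which the matrix $(E_{Y_j}(0,x_i'))_{i,j\in\{+,-\}}$ is nonsingular. Exchanging the points if necessary, we make its determinant negative. Let $a_\pm\in C_c^\infty(\{x'\ne0\})$ be nonnegative bumps concentrated near $x'_\pm$, and set
\[
 \ell_\pm(Y)=\int a_\pm(x')E_Y(0,x')\,dx'.
\]
The real matrix $(\ell_i(Y_j))$ still has negative determinant, so it has one positive and one negative eigenvalue. Multiplying $a_\pm$ by a common constant, we make the positive eigenvalue equal to $1$. Then $1$ is an algebraically simple eigenvalue of the rank two operator
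\[
 QY=\ell_+(Y)Y_++\ell_-(Y)Y_- .
\]

\textbf{Second Step: Adding two thin layers.}
Fix $0\le\vartheta\in C_c^\infty(1,2)$ with $\int\vartheta(s)s^{-1/2}ds=1$. For small $\rho>0$ and $1/2\le k\le2$ we define
\[
 V_{\rho,k}(r,x')=V_0(r,x')+k\rho^{-1/2}\big[\vartheta(r/\rho)a_+(x')+\vartheta(-r/\rho)a_-(x')\big].
\]
The layers have mass $O(\rho^{1/2})$ and stay a fixed distance from the axis. They therefore change $p_V$ by $O(\rho^{1/2})$ in $C^3(\R)$, and $V_{\rho,k}$ is admissible for small $\rho$. Let $v$, $\phi$ and $\T_{\rho,k}=\T(1/2)$ correspond to $V_{\rho,k}$. As $\rho\to0$ we have $v\to v_0$ in $C^2_{loc}$ and $\phi(r)/r\to\phi_0(r)/r$ locally uniformly. In particular $|\phi(r)|\ge c\min(|r|,1)$. All of this is uniform in $k$.

Let $\|Y\|_X\le1$. By \eqref{e:R}, the part of $\T_{\rho,k}Y$ coming from $V_0$ converges to $\T_0Y$ in $X$, uniformly in $Y$. The part of $\F Y$ coming from the layer with sign $\pm$ is
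\[
 k\rho^{-1/2}\vartheta(\pm r/\rho)\big(\ell_\pm(Y)+O(\rho)\big).
\]
On its support $|\phi(r)|^{1/2}/|v(r)|=|r|^{-1/2}(1+O(\rho))$. So its image under $R_{1/2}$ vanishes for $\pm r<\rho$, is $O(|r|^{-1/2})$ for $\rho\le\pm r\le2\rho$, and equals
\[
 k|\phi(r)|^{-1/2}\big(\ell_\pm(Y)+O(\rho)\big)\qquad\text{for }\pm r>2\rho .
\]
By dominated convergence this tends to $k\ell_\pm(Y)Z_\pm$ in $X$, uniformly in $Y$. We conclude that
\[
 Q_{\rho,k}:=(I-\T_0)^{-1}(\T_{\rho,k}-\T_0)\longrightarrow kQ
\]
in operator norm as $\rho\to0$, uniformly in $k$.

We now fix $\rho$ small. Then $Q_{\rho,k}$ has exactly one eigenvalue close to $k$, and it is simple. This eigenvalue is continuous in $k$, and it is real because $Q_{\rho,k}$ commutes with complex conjugation. It is less than $1$ for $k=1/2$ and greater than $1$ for $k=2$, so it equals $1$ for some $k$. For this $k$ we put $V=V_{\rho,k}$. The operator
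\[
 I-\T(1/2)=(I-\T_0)(I-Q_{\rho,k})
\]
is then not injective.

\textbf{Third Step: Conclusion.}
Since $\|\T(\lambda)\|\le C/\re\lambda$, the analytic Fredholm theorem gives (i). By the Fredholm alternative, the range of $I-\T(1/2)$ is a closed proper subspace of $X$. It therefore misses some $Y_0\in C_c^\infty(\R)$. With $g_0=\frac12Y_0+vY_0'$ we have $R_{1/2}g_0=Y_0$, which gives (ii).
\end{proof}

\section{The Contracting Flow}\label{s:far}

\begin{proof}[Proof of Lemma \ref{l:far}]
Let
\[
 \Sigma=\frac{H+\g^{-1}(\tr H)I}{c_0(n+\g)}.
\]
Since $\Sigma$ is positive definite, a linear image of a radial bump gives an even, nonnegative $\psi\in C_c^\infty(\R^n\setminus\{0\})$ with $\int y\otimes y\,\psi(y)\,dy=\Sigma$. Put $\Theta(\theta)=\int_0^\infty\psi(s\theta)s^{n+1}ds$ for $\theta\in S^{n-1}$. Then
\begin{equation}\label{e:H}
 \int_{S^{n-1}}D^2K(\theta)\Theta(\theta)\,d\theta=c_0\big((n+\g)\Sigma-(\tr\Sigma)I\big)=H .
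\end{equation}
Let $0\le\zeta\le1$ be a smooth radial cut-off, equal to $1$ on $B_1$ and supported in $B_2$. We define
\[
 V_\eta(y)=\eta|y|^\g\,\Theta(y/|y|)\,(1-\zeta(y))\,\zeta(e^{-1/\eta}y),\qquad U_\eta=V_\eta(\cdot-z)+\eta\varrho .
\]
Clearly $U_\eta\to0$ in $C^1_{loc}$. The term $\eta\varrho$ contributes $O(\eta)$ to $\nabla\K U_\eta$. It also contributes $O(\eta)$ to $\int J_{U_\eta}\,dy$, by \eqref{e:taylor} for $|y-x|\le1$ and by $\nabla\varrho\in L^1$ for $|y-x|>1$. Since $J_V$ is subadditive in $V$, it remains to treat $V_\eta$.

Let $|x|\le R$ with $R\ge1$. The part $\zeta(y/2R)V_\eta$ is $O(\eta)$ in $C^1$ and has fixed support, so it contributes $O(\eta)$ to $\nabla\K V_\eta$. The remaining part $\tilde V$ is even and is supported in $|y|\ge2R$. Hence
\[
 \nabla\K\tilde V(x)=\int[\nabla K(x-y)-\nabla K(-y)]\tilde V(y)\,dy=\Big(\int D^2K(y)\tilde V(y)\,dy\Big)x+O(\eta).
\]
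The last integrand is homogeneous of degree $-n$ away from the cut-offs. By \eqref{e:H} the integral is $\eta(\eta^{-1}+O(1))H$. Thus $\nabla\K V_\eta(x)\to Hx$ locally uniformly.

We now estimate $\int J_{V_\eta}(x,y)\,dy$. We have $|D^jV_\eta(y)|\le C\eta|y|^{\g-j}$ for $j\le2$. By homogeneity, $y\cdot\nabla V_\eta-\g V_\eta$ vanishes outside the union $\mathcal O$ of the two dyadic annuli where the cut-offs vary. This gives
\[
 J_{V_\eta}(x,y)\le C\eta
 \begin{cases}
  |y|^{-n}\mathbf 1_{\mathcal O}(y)+|x||y|^{-n-1}&\text{if }|y|\ge2|x|,\\
  |x|^{1-n-\g}|y|^{\g-1}&\text{if }|y|<2|x|\text{ and }|y-x|\ge\g|x|/8,\\
  |y-x|^{2-n-\g}|x|^{\g-2}&\text{if }|y-x|<\g|x|/8.
 \end{cases}
\]
In the second case we dropped the term $-\g V_\eta$, and in the third we used \eqref{e:taylor}. In each case the integral in $y$ is at most $C\eta$, independently of $x$.
\end{proof}

\section{The Growing Mode}\label{s:mode}

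\begin{proof}[Proof of Proposition \ref{p:mode}]
Let $V$ and $g_0$ be given by Lemma \ref{l:line}. We choose the disc $\Omega$ of Lemma \ref{l:time} so small that $I-\T(\lambda)$ is injective for $\lambda\in\partial\Omega$. Put
\[
 h=1+p_V''(0),\qquad z=(-p_V'(0)/h,0),\qquad H_M=\operatorname{diag}(-h,M,\dots,M).
\]
Since $n\ge2$, the matrix $H_M$ satisfies the hypothesis of Lemma \ref{l:far} for all large $M$. For such $M$ and for large $N$ we take $\eta=1/N$ and
\[
 U=V+U_\eta .
\]
As $N\to\infty$, the velocity $-\nabla\K U$ converges locally uniformly to
\[
 B_M(x)=-H_M(x-z)-\nabla\K V(x).
\]
The first component of $B_M$ does not depend on $M$, and on the axis it equals the function $v$ in \eqref{e:v}.

\textbf{First Step: A regularized problem.}
For $\nu\le\nu_N$ and $\lambda\in\Omega$ we consider
\[
 \PP(\lambda)=\A_\lambda-\nu\Delta-\LL_U:\ H^{m+2}\to H^m .
\]
The operator $(c-\nu\Delta)^{-1}$ has norm $1/c$ on $H^m$ and on $L^1$. By Lemma \ref{l:time}(ii) and a Neumann series, $\A_\lambda-\nu\Delta$ has a holomorphic inverse, which maps $H^m$ to $H^{m+2}$ and $L^1$ to $L^1$.

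The symbol of $\nabla\K$ is square integrable near $0$, so the low frequency part of $\nabla\K$ maps $L^2$ into $C_b^\infty$. The vector field $\nabla\K U$ and its derivatives are $O(\langle x\rangle^{1-n-\g})$, and hence lie in $L^2$. It follows that $\LL_U$ is bounded from $H^{m+2}$ to $L^1$. It is compact from $H^{m+2}$ to $H^m$, because it has order less than two and decaying coefficients. Thus $\PP(\lambda)$ is Fredholm of index zero. If $w\in H^{m+2}$ and $\PP(\lambda)w\in L^1$, then $w$ and $\Delta w$ are in $L^1$.

For such $w$ we multiply $\PP(\lambda)w$ by $\varsigma=\bar w/|w|$, integrate, and take real parts. By Lemma \ref{l:time}(ii), the term $\A_\lambda w$ gives at least $\frac18\|w\|_{L^1}$. The term $-\nu\Delta w$ gives a nonnegative amount, by Kato's inequality. The transport term gives $\int\dv(|w|\nabla\K U)=0$. We split the remaining term as
\[
 \dv(U\nabla\K w)=\dv(U_\eta\nabla\K w)+\dv\big(V(\chi\nabla K)*w\big)+\CC w,
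\]
where
\[
 \CC w=\dv\big(V((1-\chi)\nabla K)*w\big).
\]
By \eqref{e:taylor} and Lemma \ref{l:kato} we can fix $\chi$, with small support depending only on $V$, so that the second piece contributes at most $\frac1{32}\|w\|_{L^1}$. By Lemmas \ref{l:kato} and \ref{l:far}, the same is true of the first piece when $N$ is large depending on $M$. We obtain
\begin{equation}\label{e:apriori}
 \|w\|_{L^1}\le16\big(\|\PP(\lambda)w\|_{L^1}+\|\CC w\|_{L^1}\big).
\end{equation}
The operator $\CC$ does not depend on $M$, $N$ or $\nu$. The kernel $(1-\chi)\nabla K$ and its derivatives are in $C_0(\R^n)$, and $V$ has compact support. Therefore, if finite measures $w_j$ converge weakly$^*$ to $w$, then $\CC w_j\to\CC w$ in $L^1$.

In the next two steps we prove the following claim.
\begin{quote}
\emph{There exist $M$ and $N$ such that for every $\nu\le\nu_N$, the operator $\PP(\lambda)$ has a nontrivial kernel for some $\lambda\in\Omega$.}
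\end{quote}
Suppose this is false. Then for all large $M$ and $N$ we can choose $\nu\le\nu_N$ so that $\PP(\lambda)$ is invertible for every $\lambda\in\Omega$. Let $g(x)=g_0'(x_1)g_1(x')$, where $g_1\in C_c^\infty(\R^{n-1})$ and $\int g_1=1$. The function
\[
 W_\lambda=\PP(\lambda)^{-1}g=(\A_\lambda-\nu\Delta)^{-1}(\LL_UW_\lambda+g)
\]
is holomorphic in $\lambda$ with values in $L^1$. By the maximum principle, its norm is largest at some $\lambda'\in\partial\Omega$. We normalize by setting
\[
 \tau=(1+\|W_{\lambda'}\|_{L^1})^{-1},\qquad w'=\tau W_{\lambda'},\qquad w''=\tau W_{1/2}.
\]
Both $w'$ and $w''$ have $L^1$ norm at most $1$. Since $\tau+\|w'\|_{L^1}=1$, the estimate \eqref{e:apriori} gives
\begin{equation}\label{e:nontrivial}
 1\le(1+16\|g\|_{L^1})\,\tau+16\|\CC w'\|_{L^1}.
\end{equation}

\textbf{Second Step: The limit $N\to\infty$.}
We fix $M$ and pass to a subsequence along which $\lambda'$ and $\tau$ converge, and $w'$ and $w''$ converge weakly$^*$ as measures. We keep the same names for the limits. They satisfy \eqref{e:nontrivial}. For $\psi\in C_c^\infty(\R^n)$,
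\[
 \PP(\lambda)^t\psi=\A_\lambda^t\psi-\nu\Delta\psi+\nabla\K U\cdot\nabla\psi-\K\dv(U\nabla\psi).
\]
By Lemmas \ref{l:time}(iii) and \ref{l:far}, this converges uniformly to a function in $C_0(\R^n)$. So both pairs $(\lambda,w)=(\lambda',w')$ and $(\lambda,w)=(1/2,w'')$ satisfy
\begin{equation}\label{e:limit}
 \int\big[\lambda\psi-B_M\cdot\nabla\psi-\K\dv(V\nabla\psi)\big]\,dw=\tau\int g\psi .
\end{equation}

We show that $w$ is supported in a fixed cylinder. Choose $R>\|\nabla\K V\|_{L^\infty}$ so that $V$ and $g$ are supported in $\{|x'|<R\}$. For $M\ge1$, the cylinder $Z=\{|x'|\le R\}$ is forward invariant under the flow $\Psi_t$ of the smooth Lipschitz field $B_M$. Given $\psi_0\in C_c^\infty(\R^n\setminus Z)$, the test function
\[
 \psi=\int_0^Le^{-\lambda t}\,\psi_0\circ\Psi_t\,dt
\]
vanishes on $Z$. It satisfies $\lambda\psi-B_M\cdot\nabla\psi=\psi_0-e^{-\lambda L}\psi_0\circ\Psi_L$. Thus \eqref{e:limit} gives $|\int\psi_0\,dw|\le e^{-L\re\lambda}\|\psi_0\|_{L^\infty}$. Letting $L\to\infty$, we see that $w$ is supported in $Z$.

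Consequently we may use in \eqref{e:limit} any function $\psi=\psi(x_1)$ in $C_c^\infty(\R)$, after cutting it off outside a larger cylinder. For these test functions $M$ does not appear in \eqref{e:limit}.

\textbf{Third Step: The limit $M\to\infty$.}
We pass to a subsequence once more and again keep the names. The limits are supported in $Z$. They satisfy \eqref{e:nontrivial}, and they satisfy \eqref{e:limit} for $\psi=\psi(x_1)$. Dividing \eqref{e:limit} by $M$ before taking the limit gives in addition
\[
 \int x'\cdot\nabla_{x'}\psi\,dw=0\qquad\text{for all }\psi\in C_c^\infty(\R^n).
\]
Given $\psi_0\in C_c^\infty(\{x'\ne0\})$, we apply this to $\psi=\int_0^\infty\psi_0(x_1,e^{-t}x')\,dt$, cut off outside a larger cylinder. On $Z$ we have $x'\cdot\nabla_{x'}\psi=\psi_0$, so $\int\psi_0\,dw=0$. Hence $w$ is a finite measure on the axis.

Let $Y(r)=w(\{x_1\le r\})$, which is a bounded function. Integration by parts gives $\partial_1\K w=E_Y$ off the axis. For $\psi=\psi(x_1)$ it follows that
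\[
 \int\K\dv(V\nabla\psi)\,dw=-\int\psi'(x_1)\,V\,\partial_1\K w\,dx=-\int_\R\psi'\,\F Y\,dr .
\]
Therefore \eqref{e:limit} says that the measure $\lambda Y+vY'-\F Y-\tau g_0$ has zero derivative, and so it is a constant. This constant is zero. Otherwise $Y'$ would be comparable to $1/r$ near $-\infty$, where $Y\to0$, and $Y'$ would not be a finite measure. Since $Y$ is bounded, we conclude that
\[
 Y=\T(\lambda)Y+\tau R_\lambda g_0 .
\]
If $\tau>0$, the function $Y/\tau$ obtained from $w''$ contradicts Lemma \ref{l:line}(ii). If $\tau=0$, then $w'\ne0$ by \eqref{e:nontrivial}. The function $Y$ obtained from $w'$ is then a nonzero element of the kernel of $I-\T(\lambda')$, contrary to the choice of $\Omega$. This proves the claim.

\textbf{Fourth Step: Removing the regularization.}
We fix $M$ and $N$ as in the claim, so that $U$ is now fixed. Take $\nu_j\to0$, $\lambda_j\to\lambda\in\Omega$, and $W_j\in H^{m+2}$ with $\PP(\lambda_j)W_j=0$ and $\|W_j\|_{H^m}=1$. We may assume $W_j\rightharpoonup W$ in $H^m$. By Lemma \ref{l:time}(ii),
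\[
 \re\langle\LL_UW_j,W_j\rangle_{H^m}=\re\langle(\A_{\lambda_j}-\nu_j\Delta)W_j,W_j\rangle_{H^m}\ge\tfrac18 .
\]
Lemma \ref{l:garding} shows that $W\ne0$. The sequence $W_j$ is bounded in $C_b^{10}$ and converges in $C^2_{loc}$. Also $\LL_UW_j\to\LL_UW$ pointwise. We may therefore pass to the limit in the equation at each point, using dominated convergence in $\theta$ when $\alpha<1$. We obtain $\D_\mu W=N\LL_UW$ with $\mu=(N\lambda)^{1/\alpha}$, and $\re\mu\ge\kappa$.

\textbf{Fifth Step: Decay.}
With $P=\K U$ the equation reads
\[
 N^{-1}\D_\mu W-\nabla P\cdot\nabla W-(\Delta P)W=\dv(U\nabla\K W),
\]
and the right hand side is bounded by $C\varrho$. Choose $R_1$ so that $2|\nabla P|+|\Delta P|\le1/16$ outside $B_{R_1}$. Let $\e>0$. Since $W$ vanishes at infinity, $|W|/(\varrho+\e)$ attains its maximum $L$ at some point $y_0$. After multiplying $W$ by a constant of modulus one, we have $W(y_0)>0$.

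Because $\varrho$ is radially decreasing, $|W(\theta^{-b}y_0)|\le W(y_0)$ for $0<\theta<1$. By Lemma \ref{l:time}(i),
\[
 \re\,\D_\mu W(y_0)\ge\Phi(\re\mu)W(y_0)\ge\tfrac N8W(y_0).
\]
Moreover $L(\varrho+\e)$ touches $\re W$ from above at $y_0$, so $|\nabla\re W(y_0)|\le2W(y_0)$. If $|y_0|>R_1$, the equation gives $W(y_0)\le16C\varrho(y_0)$. If $|y_0|\le R_1$, then $L\le\|W\|_{L^\infty}e^{2\langle R_1\rangle}$. In both cases $L$ is bounded independently of $\e$. Hence $|W|\le C\varrho\le CU$.
\end{proof}

\section{Proof of Nonuniqueness}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $U$, $N$, $\mu$ and $W$ be as in Proposition \ref{p:mode}. We normalize $W$ so that $|W|\le NU/2$. Interpolating on unit balls between $|W|\le C\varrho$ and $W\in C_b^{10}$ gives
\begin{equation}\label{e:decay}
 |D^jW(y)|\le Ce^{-|y|}\qquad\text{for }0\le j\le5.
\end{equation}
For $0<t\le1$ we define
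\[
 u(t,x)=Nt^\kappa U(x/t^b),\qquad w(t,x)=\re\big(t^\mu W(x/t^b)\big).
\]
Since $\re\mu\ge\kappa$, we have $|w|\le u/2$. By \eqref{e:ss}, \eqref{e:mode} and $b\g=\kappa+\alpha$,
\[
 D_t^\alpha w=\re\big(t^{\mu-\alpha}N(\LL_UW)(x/t^b)\big)=\LL_uw .
\]
We now use Golovkin's trick. Put
\[
 u_\pm=u\pm w,\qquad f=D_t^\alpha u-\dv(u\nabla\K u)-\dv(w\nabla\K w).
\]
Then $u_\pm\ge u/2>0$, and
\[
 D_t^\alpha u_\pm-\dv(u_\pm\nabla\K u_\pm)=f\pm(D_t^\alpha w-\LL_uw)=f .
\]
The solutions do not agree on any interval $(0,\tau)$. Indeed, if $W(y)\ne0$, then $\re(t^\mu W(y))$ vanishes identically on such an interval only when $\mu$ is real and $W(y)$ is imaginary. When $\mu$ is real we exclude this by first multiplying $W$ by a constant of modulus one, so that $\re W\not\equiv0$.

It remains to check the regularity up to $t=0$. If the derivatives of a profile $\Theta$ up to order four are $O(e^{-|y|})$, then for $j\le2$ and $0<t\le1$,
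\[
 \big\|\partial_t^j\big(t^s\Theta(\cdot/t^b)\big)\big\|_{C^\beta}\le Ct^{\re s-j-b\beta}.
\]
By \eqref{e:exponents} and \eqref{e:decay}, it follows that $u,w\in C^2([0,1];C^\beta)$, and that they vanish at $t=0$ together with their first two time derivatives. So $D_t^\alpha u=I^{1-\alpha}\partial_tu$ belongs to $C^1([0,1];C^\beta)$ and vanishes at $t=0$.

The two quadratic terms in $f$ are finite sums of functions $t^s\Theta(x/t^b)$ with $\re s\ge\kappa-\alpha$. Their profiles have the required decay, by \eqref{e:decay} and $\nabla\K W\in C_b^9$. These terms also belong to $C^1([0,1];C^\beta)$ and vanish at $t=0$.

Finally, $e^{-|x|/t^b}\le e^{-|x|}$ for $t\le1$, so $u_\pm$, $\partial_tu$ and $f$ are $O(e^{-|x|})$. By scaling, $u_\pm$ are bounded in $H^1$ and hence are weak solutions, and $\|D^2\K u_\pm(t)\|_{L^\infty}\le Ct^{\kappa-b\g}=Ct^{-\alpha}$.
\end{proof}

\section{Uniqueness}\label{s:unique}

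\begin{proof}[Proof of Theorem \ref{t:unique}]
Let $w=u_1-u_2$.

(a) Put $u=(u_1+u_2)/2$ and
\[
 G=w\,\partial_x\K u+u\,\partial_x\K w\in L^2((0,T)\times\R).
\]
Then $Y=I^\alpha G$ satisfies $\partial_xY=w$. So $Y\in L^2(0,T;H^{2-\sigma})$, and $\partial_x\K w=-(-\Delta)^{1-\sigma}Y$. The space $H^{2-\sigma}(\R)$ is an algebra, and Plancherel's theorem gives for almost every $t$
\[
 \int GY\,dx=\int u\Big(\tfrac12(-\Delta)^{1-\sigma}(Y^2)-Y(-\Delta)^{1-\sigma}Y\Big)dx .
\]
The bracket is nonpositive by the pointwise inequality of C\'ordoba and C\'ordoba \cite{cc04}. Now \eqref{e:coercive} shows that $Y=0$.

(b) The field $\xi=\nabla\K u_1$ is bounded and Lipschitz in $x$, uniformly in $t$. We use the commutator estimate
\[
 \Big|\int w\,\xi\cdot\nabla\K w\,dx\Big|\le C\|\nabla\xi\|_{L^\infty}\|w\|_{\dot H^{-\sigma}}^2 ,
\]
for which see \cite{d16} and \cite[Proposition 3.1]{nrs22}. Since $n\ge2$, we have $w\in L^\infty(0,T;\dot H^{-\sigma})$ and $\nabla\K w\in L^2((0,T)\times\R^n)$. Also $w=I^\alpha\dv G$, where $G=w\xi+u_2\nabla\K w\in L^2((0,T)\times\R^n)$.

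We mollify this equation in $x$, apply \eqref{e:coercive} in $\dot H^{-\sigma}$, and remove the mollification. For $\alpha<1$ this gives
\[
 c_\alpha t^{-\alpha}\int_0^t\|w\|^2_{\dot H^{-\sigma}}\le-\int_0^t\!\!\int\big(w\,\xi\cdot\nabla\K w+u_2|\nabla\K w|^2\big)\le C\int_0^t\|w\|^2_{\dot H^{-\sigma}} .
\]
Thus $w=0$ on an interval $(0,t_0)$ whose length depends only on $C$ and $\alpha$. Since $G=0$ there, we can restart at $t_0$, and we reach $T$ in finitely many steps. For $\alpha=1$ the left hand side is $\frac12\|w(t)\|_{\dot H^{-\sigma}}^2$, and Gronwall's inequality applies.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:kato}]
We may assume that $\chi$ has compact support. The case $\chi\equiv1$ then follows by using $\chi(\cdot/R)$ and letting $R\to\infty$. Put $k=\chi\nabla K$ and $J(x,y)=\dv_y(V(y)k(y-x))$ for $x\ne y$. Since $\Delta K(z)=c_0\g|z|^{-n-\g}$ and $\nabla\chi\cdot\nabla K\ge0$,
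\begin{equation}\label{e:J}
 J(x,y)\ge-\chi(y-x)J_V(x,y).
\end{equation}
Define
\[
 I_\delta(y)=\int_{|x-y|>\delta}J(x,y)\,[w(x)-w(y)]\,dx .
\]
Because $k$ is odd and $w\in C^2_b$, an integration by parts shows that $I_\delta\to\dv(Vk*w)$ as $\delta\to0$. The error is $O(\delta^{2-\g})(V+|\nabla V|)$, so the convergence holds in $L^1$. We have
\[
 \re\big(\varsigma(y)[w(x)-w(y)]\big)=|w(x)|-|w(y)|-d(x,y),\qquad 0\le d(x,y)\le2|w(x)| .
\]
By \eqref{e:J}, the contribution of $d$ to $\re\int\varsigma I_\delta$ is at most the right hand side in the lemma. The remaining contribution is
\[
 \int|w(x)|\int_{|y-x|>\delta}[J(x,y)-J(y,x)]\,dy\,dx .
\]
By the divergence theorem and the oddness of $k$, for small $\delta$ the inner integral equals
\[
 c_0\delta^{1-n-\g}\int_{\partial B_\delta(x)}[V(y)-V(x)]\,dS(y)=O(\delta^{2-\g}).
\]
We conclude by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:garding}]
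Let $\mathcal S^k$ be the class of symbols $a(x,\xi)$ with
\[
 |\partial_x^i\partial_\xi^ja|\le C_{ij}\langle x\rangle^{-1}\langle\xi\rangle^{k-|j|}.
\]
We use the standard rules for compositions and adjoints in these classes \cite[Chapter 18]{h85}. Put $\Lambda=(1-\Delta)^{1/2}$ and $P=\K U$. The function $\omega=\sqrt U$ is a positive Schwartz function, and all derivatives of $P$ of positive order are $O(\langle x\rangle^{-1})$.

The low frequency part of $\dv(U\nabla\K\,\cdot)$ is compact on $H^m$, because $\nabla\K$ maps low frequencies into $C_b^\infty$ and $U$ decays. The rest of $\LL_U$ has, modulo $\mathcal S^0$, the symbol
\[
 -U\langle\xi\rangle^\g+i\nabla P\cdot\xi+i\nabla U\cdot\xi\,\langle\xi\rangle^{-2\sigma}.
\]
We conjugate by $\Lambda^m$ and replace $U\Lambda^\g$ by $\omega\Lambda^\g\omega$. Each of these operations changes the symbol by a purely imaginary term in $\mathcal S^{\g-1}$ and a remainder in $\mathcal S^0$, since $\g<2$. Therefore
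\[
 \Lambda^m\LL_U\Lambda^{-m}=-\omega\Lambda^\g\omega+\operatorname{Op}(ia_1)+\operatorname{Op}(a_0)+S,
\]
where $a_1\in\mathcal S^1$ is real, $a_0\in\mathcal S^0$, and $S$ is compact on $L^2$. The symmetric part of $\operatorname{Op}(ia_1)$ has its symbol in $\mathcal S^0$. For $a\in\mathcal S^0$, the operator $\langle x\rangle^{1/2}\operatorname{Op}(a)\langle x\rangle^{1/2}$ is bounded on $L^2$. With $z_j=\Lambda^mw_j$, which tends weakly to zero in $L^2$, we get
\[
 \re\langle\LL_Uw_j,w_j\rangle_{H^m}\le-\|\omega z_j\|_{H^{\g/2}}^2+C\|\langle x\rangle^{-1/2}z_j\|_{L^2}^2+o(1).
\]
Along a subsequence on which $\|\omega z_j\|_{H^{\g/2}}\to\infty$, the right hand side tends to $-\infty$. Along a subsequence on which this norm is bounded, $z_j\to0$ in $L^2_{loc}$ by Rellich's theorem, and then $\|\langle x\rangle^{-1/2}z_j\|_{L^2}\to0$. In both cases the upper limit is nonpositive.
\end{proof}

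\end{document}
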